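\documentclass[10pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}%
{\noindent\setcounter{equation}{0}{\it Proof. }}{\hfill$\Box$\vspace{2ex}}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\begin{document}

\begin{frontmatter}

\title{A short proof for $4$-coloring $(P_6,\mbox{bull})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maffray and Pastor proved that the $4$-coloring problem is solvable in
polynomial time for graphs with no induced six-vertex path and no
induced bull.  We give a short proof whose only external ingredients
are Ramsey's theorem and bipartite matching.  The proof works for
every fixed number of colors.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ gives each vertex a color from
$\{1,\ldots,k\}$ so that the two ends of every edge get different
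colors, and $\chi(G)$ is the least $k$ for which this can be done.
The \emph{$k$-coloring problem} is to find a $k$-coloring of a given
graph or to report that there is none.

We write $P_\ell$ for the $\ell$-vertex path and $rP_3$ for the
disjoint union of $r$ copies of $P_3$.  The \emph{bull} consists of a
path $a$-$b$-$c$-$d$ and a fifth vertex $e$ whose neighbors are $b$
and $c$; we denote it by $(a,b,c,d;e)$.  A graph is \emph{$F$-free} if
it has no induced copy of $F$, and \emph{$(F,F')$-free} if it is both
$F$-free and $F'$-free.  For $P_6$-free graphs the $k$-coloring
problem is polynomial when $k=3$ \cite{RS} and NP-hard when $k\ge 5$
\cite{Huang}.  We are concerned with the following theorem.

\begin{theorem}[Maffray and Pastor \cite{MP}]\label{thm:main}
Given a $(P_6,\mbox{bull})$-free graph, one can in polynomial time
either find a $4$-coloring of it or conclude that it has none.
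\end{theorem}

We know of three earlier approaches to this result.
\begin{itemize}
\itemsep=0em
\item
The proof in \cite{MP} disposes of seven special subgraphs and then
separates two cases, according to the presence of a gem (a $P_4$ plus
a vertex adjacent to all of it).  It uses the Strong Perfect Graph
Theorem, an algorithm for coloring bull-free perfect graphs, the
bounded clique-width of triangle-free $P_6$-free graphs, and an
algorithm for $3$-coloring $P_6$-free graphs.
\item
Chudnovsky, Spirkl and Zhong \cite{CSZ} solved the $4$-coloring
problem for all $P_6$-free graphs, in two long papers.
\item
Ju, Jooken, Goedgebeur and Huang \cite{JJGH} showed that the number of
$5$-vertex-critical $(P_6,\mbox{bull})$-free graphs is finite, which
gives the decision part of the theorem.  Their proof uses the Strong
Perfect Graph Theorem and computer searches.
\end{itemize}

Our proof needs none of these results.  The value $4$ plays no role in
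it, so we prove the following statement, of which
Theorem~\ref{thm:main} is the case $k=4$.

\begin{theorem}\label{thm:k}
For each fixed $k$, the $k$-coloring problem for
$(P_6,\mbox{bull})$-free graphs can be solved in polynomial time.
\end{theorem}

This was shown in \cite{MP} for graphs that are also gem-free.  We
have not found the general statement for $k\ge 5$ in the literature.

The plan is to shrink the graph by three rules until it is
$rP_3$-free, where $r$ depends only on $k$.  The first rule, for
homogeneous sets, closes this section, and the other two are in
Section~\ref{sec:rules}.  Section~\ref{sec:rp3} reproves the known
fact that $k$-coloring an $rP_3$-free graph comes down to bipartite
matching.  Section~\ref{sec:irr} shows that a graph to which no rule
applies is $rP_3$-free, and concludes the proof.

\medskip

We identify a set $X\subseteq V(G)$ with the subgraph it induces.  We
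write $N(X)$ for the set of vertices outside $X$ with a neighbor in
$X$, and $N[X]=X\cup N(X)$.  A vertex $u\notin X$ is \emph{complete}
to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if
it is adjacent to none of $X$, and \emph{mixed} on $X$ otherwise.  A
set is complete (anticomplete) to $X$ if each of its vertices is.  Let
$C(X)$ be the set of vertices complete to $X$, with
$C(\emptyset)=V(G)$.  A vertex that is mixed on a connected set is
mixed on some edge of that set.

A \emph{piece} is a connected set that is not a clique, or
equivalently a connected set that contains an induced $P_3$.  A
\emph{packing} is a family of disjoint, pairwise anticomplete pieces,
and $\nu(X)$ is the largest size of a packing in $X$.  Thus $G$ is
$rP_3$-free if and only if $\nu(G)<r$.

\subsection{Homogeneous sets}

We prove Theorem~\ref{thm:k} by induction on $k$, the case $k=1$ being
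trivial.  From now on $k\ge 2$ is fixed, the theorem is assumed for
all smaller values, and, except in Section~\ref{sec:rp3}, $G$ is
$(P_6,\mbox{bull})$-free.

Components can be colored separately.  By induction we can test
whether $N(v)$ is $(k-1)$-colorable, and if this fails for some $v$
then $G$ is not $k$-colorable.  So we will work with graphs that have
the following property.
\begin{itemize}
\item[(a)]
$G$ is connected, and $N(v)$ is $(k-1)$-colorable for every vertex
$v$.
\end{itemize}
Such a graph has no clique of size $k+1$.  Moreover, by induction, an
optimal coloring of any subset of a neighborhood $N(v)$ can be found
in polynomial time.

To \emph{reduce} $G$ is to compute in polynomial time a
$(P_6,\mbox{bull})$-free graph $G'$ with fewer vertices, such that
$G'$ is $k$-colorable if $G$ is, and any $k$-coloring of $G'$ can be
turned into one of $G$ in polynomial time.

A set is \emph{homogeneous} if no vertex is mixed on it.  Our first
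rule is the usual replacement of a homogeneous set by a clique, which
is also the starting point of \cite{MP}.  It aims at the following
property.
\begin{itemize}
\item[(b)]
Every homogeneous set other than $V(G)$ is a clique.
\end{itemize}

\begin{lemma}\label{lem:hom}
Let $G$ satisfy {\rm (a)}.  If {\rm (b)} fails, then $G$ can be
reduced.  If {\rm (b)} holds, then for every piece $X\neq V(G)$ some
vertex outside $X$ is mixed on a pair of non-adjacent vertices of $X$.
\end{lemma}
\begin{proof}
Starting from each pair of non-adjacent vertices, add mixed vertices
for as long as possible.  This gives the smallest homogeneous set
containing the pair.  So if (b) fails we find a homogeneous set $M\neq
V(G)$ that is not a clique.  As $G$ is connected, $M$ lies in a
neighborhood, and we can color it optimally.  Let $G'$ be obtained by
replacing $M$ with a clique of size $\chi(M)<|M|$ whose set of outside
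neighbors is $N(M)$ and which is complete to $N(M)$.  A coloring of
$G\setminus M$ extends to $G$, and likewise to $G'$, exactly when at
least $\chi(M)$ colors are absent from $N(M)$.  Neither $P_6$ nor the
bull has two vertices with the same closed neighborhood.  So an
induced copy of either in $G'$ would use at most one new vertex, and
would also occur in $G$.  Hence $G$ is reduced.

Now assume (b), and let $Y$ be a component of the complement of $X$
with $|Y|\ge 2$.  By (b) some vertex $w$ is mixed on $Y$, and $w\notin
X$ because $X\setminus Y$ is complete to $Y$.  Since $Y$ is connected
in the complement, $w$ is mixed on a non-adjacent pair in $Y$.
\end{proof}

%%%%%%
\section{Tripods and redundant sets}\label{sec:rules}

Each of the two remaining rules deletes a set of vertices.

\subsection{Tripods}

A \emph{tripod} consists of an induced path $a'$-$a$-$v$-$b$-$b'$ and
a component $D$ of $G\setminus N[\{a,a',b,b'\}]$ such that $D$ is a
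piece and $v$ is mixed on $D$.  Tripods can be found by trying all
$5$-tuples of vertices.  A graph with no tripod has the following
property.
\begin{itemize}
\item[(c)]
No vertex is mixed on three members of a packing.
\end{itemize}
Indeed, if $v$ is mixed on three members, take edges $aa'$ and $bb'$
on which $v$ is mixed in two of them, and let $D$ be the component of
$G\setminus N[\{a,a',b,b'\}]$ that contains the third.

\begin{lemma}\label{lem:tripod}
If $G$ satisfies {\rm (a)} and {\rm (b)} and has a tripod, then $G$
can be reduced.
\end{lemma}
\begin{proof}
With the notation above, let $D_1=D\cap N(v)$ and $D_2=D\setminus
D_1$.  Call the components of $D_1$ and of $D_2$ \emph{cells}.  We
will see that $D$ is a bipartite graph whose vertices have been blown
up into cliques, and that one of these cliques can be deleted.
\begin{equation}\label{t1}
\longbox{If $u$ is mixed on $\{a,a'\}$ or on $\{b,b'\}$, and
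$x$-$y$-$z$ is an induced path in $D$, then $u$ is not mixed on
$\{x,z\}$.}
\end{equation}
Proof: Suppose that $u$ is adjacent to $x$ and $p$ and not to $z$ and
$q$, where $\{p,q\}$ is $\{a,a'\}$ or $\{b,b'\}$.  If $u$ is adjacent
to $y$, then $(p,u,y,z;x)$ is a bull.  Otherwise
$z$-$y$-$x$-$u$-$p$-$q$ is an induced $P_6$.  This proves (\ref{t1}).

\medskip

By (\ref{t1}) with $u=v$, no vertex of $D_1$ is mixed on an edge of
$D_2$, and vice versa.  So any two cells are complete or anticomplete
to each other, and the cells are the nodes of a connected bipartite
graph $\Gamma$ with at least two nodes.  In particular the edges
between $D_1$ and $D_2$ form a connected spanning subgraph of $D$.
\begin{equation}\label{t2}
\longbox{Every vertex that is mixed on $D$ is mixed on $\{a,a'\}$ or
on $\{b,b'\}$.}
\end{equation}
Proof: Let $u$ be a counterexample; so $u\neq v$.  Since $u\in N(D)$,
it has a neighbor in $\{a,a',b,b'\}$ and is not one of these four
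vertices.  By symmetry we may assume that $u$ is complete to
$\{a,a'\}$, and it is complete or anticomplete to $\{b,b'\}$.  Also
$u$ is mixed on some edge $cc'$ with $c\in D_1$ and $c'\in D_2$.

Suppose that $u$ is not adjacent to $v$.  Then $u$ has no neighbor
$y\in\{b',c'\}$, as $(v,a,u,y;a')$ would be a bull.  So $u$ is
adjacent to $c$ and not to $b$, and $b'$-$b$-$v$-$c$-$u$-$a'$ is an
induced $P_6$.

Hence $u$ is adjacent to $v$.  Since $(a',u,c,c';v)$ is not a bull,
the neighbor of $u$ in $\{c,c'\}$ is $c'$.  Now $(c,v,u,b';a)$ is a
bull if $u$ is complete to $\{b,b'\}$, and $(b,v,u,c';a)$ is a bull
otherwise.  This proves (\ref{t2}).
\begin{equation}\label{t3}
\longbox{For $i=1,2$, all vertices of $D_i$ have the same neighbors
outside $D$.}
\end{equation}
Proof: By (\ref{t1}) and (\ref{t2}), the two ends of an induced $P_3$
in $D$ have the same neighbors outside $D$.  If $D_1$ were complete to
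$D_2$, every non-adjacent pair in $D$ would be such a pair of ends,
contrary to Lemma~\ref{lem:hom}.  So, $\Gamma$ being connected, each
of $D_1,D_2$ has at least two cells.  If two distinct cells $X,X'$
have a common neighbor in $\Gamma$, then any $x\in X$ and $x'\in X'$
are the ends of an induced $P_3$ in $D$, so all vertices of $X\cup X'$
have the same neighbors outside $D$.  As $\Gamma$ is connected and
bipartite, this proves (\ref{t3}).

\medskip

By (\ref{t3}) every cell is homogeneous, and so it is a clique by (b).
Choose adjacent cells $X,Y$ with $|X|+|Y|$ maximum.  Since $D$ is a
piece, a third cell $X'$ is adjacent to one of them, say to $Y$, and
then $|X'|\le |X|$.  What follows is symmetric in $D_1$ and $D_2$, so
let $X,X'\subseteq D_1$.  We claim that deleting $X'$ reduces $G$.

Take a $k$-coloring of $G\setminus X'$, and let $L_i$ be the set of
colors on $D_i\setminus X'$.  By (\ref{t3}), no color of $L_i$ appears
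on $N(D_i)\setminus D$.  Every cell of $D_i$, including $X'$ when
$i=1$, has at most $|L_i|$ vertices.  Any two adjacent cells together
have at most $|X|+|Y|\le |L_1\cup L_2|$ vertices.  Order $L_1\cup L_2$
with $L_1\setminus L_2$ first, $L_1\cap L_2$ next and $L_2\setminus
L_1$ last.  Recolor $D$ by giving each cell $Z$ the first $|Z|$ colors
if $Z\subseteq D_1$, and the last $|Z|$ colors if $Z\subseteq D_2$.
Then $D_i$ uses only colors from $L_i$, and adjacent cells share no
color.  So we have a $k$-coloring of $G$.
\end{proof}

\subsection{Redundant sets}

The last rule is a variant of the familiar deletion of a set whose
neighbors are all complete to another set of at least the same
chromatic number (see for instance \cite{CGHS}).  We require this of
only $k$ neighbors at a time.

Let $K$ be a non-empty clique and $A$ a component of $C(K)$.  Call $A$
\emph{redundant} if
\[
\chi(C(W)\setminus A)\ge\chi(A)\quad\mbox{for every $W\subseteq N(A)$
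with $1\le |W|\le k$.}
\]
Under (a) we can search for a redundant set in polynomial time,
because $|K|\le k$ and both $A$ and $C(W)$ lie in neighborhoods.

\begin{lemma}\label{lem:red}
If $G$ satisfies {\rm (a)} and has a redundant set, then $G$ can be
reduced.
\end{lemma}
\begin{proof}
Delete a redundant set $A$.  Given a $k$-coloring of $G\setminus A$,
form $W$ by taking from $N(A)$ one vertex of each color that appears
there.  At least $\chi(A)$ colors appear on $C(W)\setminus A$.  They
are absent from $W$, hence from $N(A)$, and we use them to color $A$.
\end{proof}

%%%%%%
\section{The $rP_3$-free case}\label{sec:rp3}

The theorem of this section is due to Chudnovsky, Hajebi and Spirkl
\cite{CHS}.  For completeness we include a proof, following Galby,
Lima, Munaro and Nikabadi \cite{GLMN}, who combined the matching
argument of \cite{CHS} with the next lemma.  A \emph{cluster} is a set
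of vertices with no induced $P_3$, that is, a set whose components are
cliques.

\begin{lemma}[Lozin and Mosca \cite{LM}, Lozin \cite{Lozin}]
\label{lem:cluster}
Fix $r\ge 1$.  For any $rP_3$-free graph $G$ one can list in
polynomial time a family of clusters such that every stable set of $G$
is contained in one of them.
\end{lemma}
\begin{proof}
We use induction on $r$.  For $r=1$ take $\{V(G)\}$.  For $r\ge 2$,
let $V(G)=\{v_1,\ldots,v_n\}$.  We build a suitable family ${\cal
S}_i$ for each $G_i=G[\{v_1,\ldots,v_i\}]$, starting from ${\cal
S}_0=\{\emptyset\}$.  The members of ${\cal S}_i$ are:
\begin{itemize}
\itemsep=0em
\item
for each $S\in{\cal S}_{i-1}$, the set $S\cup\{v_i\}$ if it is a
cluster, and $S$ otherwise;
\item
the sets $J\cup S'$, where $Q$ is an induced $P_3$ of $G_i$, $J$ is a
stable set of $G_i$ with $|J|\le 3$, and $S'$ is in the family given
by induction for the $(r-1)P_3$-free graph $G_i\setminus N[Q\cup J]$.
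\end{itemize}
All these sets are clusters.  The first item does not increase the
size of the family and the second adds polynomially many sets, so the
time is polynomial.

Let $I$ be a stable set of $G_i$, and let $S\in{\cal S}_{i-1}$ contain
$I\setminus\{v_i\}$.  The first item covers $I$ unless $v_i\in I$ and
$S\cup\{v_i\}$ contains an induced $P_3$, say $Q$.  In that case each
vertex of $Q$ has at most one vertex of $I\setminus\{v_i\}$ in its
closed neighborhood, because $S$ is a cluster, and $v_i$ itself, which
is in $Q$, has none.  So $J=I\cap N[Q]$ has at most three vertices,
and the second item covers $I$.
\end{proof}

\begin{theorem}[\cite{CHS}]\label{thm:rp3}
For fixed $k$ and $r$, the $k$-coloring problem for $rP_3$-free graphs
can be solved in polynomial time.
\end{theorem}
\begin{proof}
For each $k$-tuple $(S_1,\ldots,S_k)$ of clusters from
Lemma~\ref{lem:cluster}, we look for a coloring in which color $i$ is
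used only inside $S_i$.  Such a coloring amounts to assigning to the
vertices $v$ distinct pairs $(i,Z)$, where $Z$ is a component of $S_i$
and $v\in Z$.  This is a bipartite matching problem.  If $G$ is
$k$-colorable then some $k$-tuple succeeds.
\end{proof}

%%%%%%
\section{When no rule applies}\label{sec:irr}

Call $G$ \emph{irreducible} if it satisfies (a), (b) and (c) and has
no redundant set.  By Ramsey's theorem, for each $s$ there is a least
integer $R(s)$ such that every graph with at least $R(s)$ vertices and
no clique of size $k+1$ has a stable set of size $s$.  Put $t=kR(3)$.

\begin{lemma}\label{lem:few}
If $G$ is irreducible and $K$ is a non-empty clique, then fewer than
$2(k+1)^t$ components of $C(K)$ are pieces.
\end{lemma}
\begin{proof}
Let ${\cal F}_0$ be the family of these components, and suppose that
$|{\cal F}_0|\ge 2(k+1)^t$.
\begin{equation}\label{f1}
\longbox{A vertex that is mixed on one member of ${\cal F}_0$ is
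complete to all the others.}
\end{equation}
Proof: Let $u$ be mixed on $A\in{\cal F}_0$, say adjacent to $a$ and
not to $a'$, where $aa'$ is an edge of $A$.  Then $u\notin K\cup
C(K)$, so $u$ has a non-neighbor $x\in K$.  If $u$ had a non-neighbor
$b$ in another member, $(u,a,x,b;a')$ would be a bull.  This proves
(\ref{f1}).

\medskip

For $i=1,\ldots,t$ we choose $A_i\in{\cal F}_{i-1}$, a vertex $u_i$,
and a family ${\cal F}_i\subseteq{\cal F}_{i-1}\setminus\{A_i\}$ with
$|{\cal F}_i|\ge 2(k+1)^{t-i}$, such that:
\begin{equation}\label{f2}
\longbox{$u_i$ is complete to $A_i$, anticomplete to every member of
${\cal F}_i$, and mixed on no member of ${\cal F}_0$.}
\end{equation}
Let $A_i$ be a member of ${\cal F}_{i-1}$ with the least chromatic
number.  As $A_i$ is not redundant, there is a set $W\subseteq N(A_i)$
of at most $k$ vertices with $\chi(C(W)\setminus A_i)<\chi(A_i)$.  So
$W$ is complete to no other member of ${\cal F}_{i-1}$.  Hence some
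$u_i\in W$ fails to be complete to at least $(|{\cal F}_{i-1}|-1)/k\ge
|{\cal F}_{i-1}|/(k+1)$ of these other members; let them form ${\cal
F}_i$.  The vertex $u_i$ is outside $C(K)$, since it is in $N(A_i)$.
As $|{\cal F}_i|\ge 2$, it follows from (\ref{f1}) that $u_i$ is mixed
on no member of ${\cal F}_0$, and (\ref{f2}) follows.

\medskip

By (\ref{f2}), $u_i$ is anticomplete to $A_j$ for all $j>i$.  So the
vertices $u_1,\ldots,u_t$ are distinct, and they lie outside $K\cup
C(K)$.  Each has a non-neighbor in $K$, and $|K|\le k$, so by the
choice of $t$ some $x\in K$ is non-adjacent to three pairwise
non-adjacent vertices $u_i$.  Then $x$ is mixed on the three
corresponding pieces $A_i\cup\{u_i\}$, so by (c) they do not form a
packing.  By (\ref{f2}) this means that, for two of the three indices
$i<j$, the vertex $u_j$ is complete to $A_i$.

By Lemma~\ref{lem:hom} there are non-adjacent $a,a'\in A_i$ and a
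vertex $w\notin A_i$ adjacent to $a$ and not to $a'$.  Pick $c\in
A_j$, and pick $b$ in a member of ${\cal F}_t$.  By (\ref{f1}), $w$ is
adjacent to $b$ and $c$.  No $u\in\{u_i,u_j\}$ is adjacent to $w$, as
$(a',u,w,b;a)$ would be a bull.  Therefore
$u_i$-$a'$-$u_j$-$c$-$w$-$b$ is an induced $P_6$, a contradiction.
\end{proof}

The next proof applies Ramsey's theorem to the distance levels from a
vertex.  The same device is used in \cite{CSZstar} to find small
dominating sets.

\begin{theorem}\label{thm:irr}
There is an integer $r$, depending only on $k$, such that every
irreducible $(P_6,\mbox{bull})$-free graph is $rP_3$-free.
\end{theorem}
\begin{proof}
We show for $j=k,k-1,\ldots,0$ that there is a number $m_j$, depending
only on $k$ and $j$, such that $\nu(C(K))\le m_j$ for every clique $K$
of size $j$ in an irreducible graph $G$.  The case $j=0$ gives the
theorem.  By (a) we can take $m_k=0$.

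Let $|K|=j<k$.  Fewer than $2(k+1)^t$ components of $C(K)$ are pieces,
by Lemma~\ref{lem:few} if $j>0$ and by (a) if $j=0$.  So it is enough
to bound $\nu(H)$ for one component $H$ of $C(K)$.

Fix $z\in H$.  The \emph{level} of a vertex or of a non-empty subset
of $H$ is its distance from $z$ in $H$.  Levels are at most $4$
because $G$ is $P_6$-free.  Let $p_d$ be the largest size of a packing
in $H$ whose members all have level $d$.  Then $p_0\le 1$ and
$\nu(H)\le p_0+\cdots+p_4$, so the following claim finishes the proof.
\begin{equation}\label{pd}
p_d\le (m_{j+1}+2)\,R(p_{d-1}+1)\quad\mbox{for $d=1,\ldots,4$.}
\end{equation}
Proof: Take a packing of $p_d$ pieces of level $d$ in $H$.  Let $U$ be
a minimal set of vertices of level $d-1$ such that each of these
pieces has a neighbor in $U$.  A vertex $u\in U$ is mixed on at most
two of them, by (c).  It is complete to at most $m_{j+1}$ of them,
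because $K\cup\{u\}$ is a clique.  So $p_d\le (m_{j+1}+2)|U|$.  By
minimality, for each $u\in U$ the packing has a member $A_u$ whose
only neighbor in $U$ is $u$.  When $u$ ranges over a stable subset of
$U$, the sets $A_u\cup\{u\}$ form a packing of pieces of level $d-1$.
Hence $U$ has no stable set of size $p_{d-1}+1$, and
$|U|<R(p_{d-1}+1)$.  This proves (\ref{pd}).
\end{proof}

\noindent{\it Proof of Theorems~\ref{thm:k} and~\ref{thm:main}.}
We treat each component of the input graph separately.  If it violates
(a), the input is not $k$-colorable.  Otherwise we test, in this
order, whether it violates (b), has a tripod, or has a redundant set.
If so, we reduce it by Lemma~\ref{lem:hom}, \ref{lem:tripod}
or~\ref{lem:red}, and start again on the smaller graph.  If not, it is
irreducible, hence $rP_3$-free by Theorem~\ref{thm:irr}, and we apply
Theorem~\ref{thm:rp3}.  If one of these irreducible graphs is not
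$k$-colorable, neither is the input.  If all are, we undo the
reductions and obtain a $k$-coloring of the input.

Every reduction lowers the total number of vertices.  So an input with
$n$ vertices leads to at most $n$ reductions and at most $n$ calls to
Theorem~\ref{thm:rp3}.  Each step takes polynomial time, including its
calls to the algorithms for fewer colors.  This completes the
induction on $k$.  \hfill$\Box$

\section{Concluding remarks}

The brevity of the proof is paid for in running time.  The exponent of
our polynomial depends on iterated Ramsey numbers, and we have made no
attempt to lower it; for $k=4$ the $O(n^6)$ algorithm of \cite{MP} is
much faster.

Theorem~\ref{thm:rp3} holds for list coloring as well \cite{CHS}, but
our three rules use the fact that colors are interchangeable.  We do
not know whether Theorem~\ref{thm:k} extends to lists.  Nor does our
argument decide whether the finiteness theorem of \cite{JJGH} extends
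to $(k+1)$-vertex-critical $(P_6,\mbox{bull})$-free graphs for $k\ge
5$.

\end{document}
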